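\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{The Lipschitz Constant of Perturbed Anonymous Games with an Odd Number of Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peretz, Schreiber and Schulte-Geers determined the worst-case Lipschitz constant $\lambda(n,k,\delta)$ of $\delta$-perturbed anonymous games with $n$ players and $k$ actions, except when $k=2$ and $n$ is odd. We settle this case for all $n$ above an absolute constant and all $\delta\in(0,1)$. The value is $1-\delta$ times the larger of two random walk probabilities, which are singled out by an explicit problem of rational approximation. For rational $\delta$ and large $n$ the extremal strategy profile has a closed form, which proves a conjecture of Singhal on the Littlewood--Offord problem. As a function of $\delta$, the constant is a single polynomial in the previously solved cases, whereas here it is assembled from $(\sqrt{3/8}\,\pi^{-2}+o(1))\,n\log^2n$ different polynomials.
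\end{abstract}

\section{Introduction}
A game in which no player can change another player's payoff by much has a small Lipschitz constant, and this forces the existence of a pure approximate equilibrium \cite{AS}. In a large anonymous game the constant can be made small by letting every player act at random with some probability $\delta$. This device underlies the algorithms of \cite{GT,CDS}. Peretz, Schreiber and Schulte-Geers \cite{PSS} computed the resulting worst-case constant in all cases but one, that of two actions and an odd number of players. That case is our subject (see Theorems~\ref{thm:main}--\ref{thm:count}).

Think of the two actions as votes. One player changes her vote, and a second player, who sees only the tally, tries to notice. The remaining players produce noise, since each of them casts the wrong vote with probability $p=\delta/2$. The change is easiest to notice when this noise has the largest possible atom. If the remaining players can split evenly, then that is their best arrangement. If they cannot, one might expect them to split as evenly as possible. This already fails for three of them. A two-to-one split has largest atom $(1-p)^3+2p^2(1-p)$, whereas unanimity has an atom $3p(1-p)^2$, which is larger when $p>1/3$.

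The reason is arithmetic. If the intended margin of the vote is $x$, then the expected margin is $(1-\delta)x$, while the realised margin $y$ is an odd integer. A large atom therefore requires $y/x$ to be close to $1-\delta$. On the other hand, a large $x$ skews the distribution, which lowers the atom. We express this trade-off by a Euclidean norm on the pairs $(x,y)$. The shortest pair is not always optimal. We prove, however, that for large $n$ and any $\delta$, an optimal pair is the shortest one in its residue class modulo $4$. Up to sign, this leaves two candidates.

For odd $n$, the result of \cite{PSS} places the constant in an interval determined by the neighbouring even values of $n$. The closest other work concerns a question of Fox, Kwan and Sauermann \cite{FKS}: how large can an atom of a linear combination of $m$ independent $\mathrm{Bernoulli}(p)$ variables be, if the coefficients are non-zero? Singhal \cite{Singhal} proved that coefficients $\pm1$ are extremal, so this is the problem above with $m=n-2$. Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK} obtained the same reduction independently for fixed $p$ and large $m$. Further bounds appear in \cite{MMR,Kurauskas}.

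For odd $m$, Singhal found the optimal signs in two situations: when $p\le1-2^{-1/m}$, and when $p$ is a fixed rational with odd denominator and $m$ is large. For every other fixed $p\ne1/2$ he located the number of positive signs up to $o(m)$, and he conjectured that for even denominators this number is eventually linear plus periodic in $m$. Our analysis starts from his Fourier representation, and to leading order our squared norm is the quadratic form in his estimate. What we add is the next term of the expansion, uniformity in $p$, and a lattice argument that turns the expansion into an exact statement. Our theorems apply equally to the question of \cite{FKS}.

\section{Definitions and results}
\subsection{Perturbed anonymous games}
We use the setting of \cite{PSS}. A game $g\colon[k]^n\to[0,1]^n$ is \emph{anonymous} if each player's payoff depends only on her own action and on how many players choose each action. Its \emph{Lipschitz constant} is the maximum of $|g_i(a)-g_i(b)|$ over players $i$ and profiles $a,b$ that differ in a single coordinate other than $i$. In the \emph{$\delta$-perturbation} $g^\delta$, each action is independently replaced by a uniformly random one with probability $\delta$, and the players receive their expected payoffs. The largest Lipschitz constant of $g^\delta$ over anonymous games $g$ is denoted $\lambda(n,k,\delta)$. Throughout,
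\[
\lambda_n=\lambda(n,2,\delta),\quad m=n-2,\quad \rho=1-\delta,\quad \kappa=1-\rho^2,\quad \sigma^2=m\kappa .
\]
Note that $\delta\le\kappa\le2\delta$. Put
\[
I_m=\frac2\pi\int_0^{\pi/2}(1-\kappa\sin^2u)^{m/2}\,du.
\]
Theorem 2 of \cite{PSS}, with its return probability written as a Fourier integral, says that
\begin{equation}\label{eq:PSS}
\lambda_n=\rho I_m\quad(n\text{ even}),\qquad
\lambda_{n+1}\le\lambda_n\le\sqrt{\lambda_{n-1}\lambda_{n+1}}\quad(n\text{ odd}).
\end{equation}
From now on $n\ge5$ is odd.

\subsection{A walk with two kinds of steps}
Call a point of $\mathbb Z^2$ \emph{odd} if both its coordinates are odd, and let $V$ be the set of odd points in $[-m,m]^2$. For $(x,y)\in V$, let $W^x$ be a sum of $m$ independent $\pm1$ steps, of which $(m+x)/2$ have mean $\rho$ and $(m-x)/2$ have mean $-\rho$. Define $F(x,y)=P(W^x=y)$. Explicitly, with $p=\delta/2$ and $d=(x-y)/2$,
\begin{equation}\label{eq:F}
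F(x,y)=\sum_j\binom{(m+x)/2}{j+d}\binom{(m-x)/2}{j}p^{2j+d}(1-p)^{m-2j-d}.
\end{equation}
We have $F(-v)=F(v)$. A point is \emph{optimal} if it maximises $F$ over $V$.

\subsection{A norm on the plane}
To $v=(x,y)\in\mathbb R^2$ we attach new coordinates and a norm,
\[
t=\frac{\rho x}{m-1},\qquad \xi=mt-y,\qquad \|v\|^2=\xi^2+\tfrac23t^2 .
\]
Thus $\rho x-y=\xi-t$. We write $\xi_v,t_v$ when the point needs to be named, and $\langle\cdot,\cdot\rangle$ for the associated inner product.

Let $v_+$ be a shortest point of $V$ congruent to $(1,1)$ modulo $4$, and let $v_-$ be a shortest point of $V$ congruent to $(1,-1)$ modulo $4$. Ties are broken arbitrarily. Finally, let $\mu=\min_{v\in V}\|v\|$.

\subsection{Our results}
The main result is an exact formula, valid on the whole range of $\delta$.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that, for every odd $n\ge n_0$ and every $\delta\in(0,1)$,
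\[
\lambda(n,2,\delta)=(1-\delta)\max\{F(v_+),F(v_-)\}.
\]
Moreover, every optimal point is one of $\pm v_+,\pm v_-$.
\end{thm}

The proof gives no numerical value for $n_0$, and we do not know whether one can take $n_0=5$.

For rational $\delta$ we can name the optimal point. Write $1-\delta=B/A$ in lowest terms. If $A$ and $B$ are both odd, then $(A,B)$ is optimal for large $n$, by \cite{Singhal}. The next theorem covers all other rationals.

\begin{thm}\label{thm:rational}
Let $1-\delta=B/A$ in lowest terms, with $A+B$ odd. For all sufficiently large odd $n$, the optimal points are $\pm(x,y)$, where $(x,y)$ is the odd solution of $Ay-Bx=1$ for which $x$ is nearest to
\[
x^*=\frac{3(n-3)}{5B}-\frac{20A^2+195B^2-74}{125B(A^2-B^2)} .
\]
This solution is unique.
\end{thm}

Increasing $n$ by $10AB$ increases both $x^*$ and $x$ by $6A$. Hence the optimal number of positive signs, $(m+x)/2$, is eventually $(\frac12+\frac3{10B})m$ plus a periodic function of $m$. Since $p=\delta/2$ has denominator $2A$, and the Littlewood--Offord problem is unchanged by $p\mapsto1-p$, this proves the conjecture in \cite[Section 4]{Singhal}.

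For example, if $\delta=1/2$, then $x$ is the integer congruent to $1$ modulo $4$ that is nearest to $0.6(n-3)-0.536$. The shortest point of $V$ comes from rounding $0.6(n-3)$ instead. The two differ when $n\equiv15\pmod{20}$, so the longer candidate in Theorem~\ref{thm:main} cannot be discarded.

The number $\mu$ measures how far the formula for even $n$ is from holding for odd $n$.

\begin{thm}\label{thm:estimate}
As $n\delta\to\infty$ with $n$ odd,
\[
\lambda_n=(1-\delta)I_m\left(1-\frac{\mu^2}{2\sigma^2}+O\Big(\frac{\mu^2}{\sigma^4}\Big)\right),
\]
and the error term is $O(n^{-2})$. If $\delta$ is a fixed irrational with irrationality exponent $2$, as almost every $\delta$ is, then $\mu=n^{-1/2+o(1)}$ and every optimal point has $|x|=n^{1/2+o(1)}$.
\end{thm}

Next we find where the most even split first ceases to be optimal. The previously known range of optimality was $\delta=O(1/n)$.

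\begin{thm}\label{thm:balanced}
For every odd $n\ge5$ and every $\delta\in(0,1)$,
\[
\lambda_n\ge(1-\delta)F(1,1)=\frac{(1-\delta)\lambda_{n-1}+\lambda_{n+1}}{2-\delta}.
\]
If $\delta_n$ is the infimum of the $\delta$ for which the inequality is strict, then $n\delta_n^2\to\sqrt{8/3}$.
\end{thm}

Each exact formula in \cite{PSS} is a single polynomial in $\delta$. The last theorem shows how far the odd case is from admitting such a formula.

\begin{thm}\label{thm:count}
As $n\to\infty$ through odd values, the number of distinct polynomials that agree with $\delta\mapsto\lambda(n,2,\delta)$ on some open interval is
\[
\Big(\frac{\sqrt{3/8}}{\pi^2}+o(1)\Big)\,n\log^2n .
\]
\end{thm}

\section{Preliminaries}
\subsection{The largest atom}
The following reduction is proved in \cite[Section 4.2]{PSS}, in terms of $0/1$ variables.

\begin{lem}\label{lem:reduction}
$\lambda_n=\rho\max_{v\in V}F(v)$.
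\end{lem}

By Darroch's theorem \cite{Darroch}, every mode of a sum of independent Bernoulli variables is within distance $1$ of its mean. Since $E[W^x]=\rho x$, and $|t|\le3/2$ on $V$, every optimal point $v=(x,y)$ satisfies
\begin{equation}\label{eq:mode}
|\rho x-y|\le2,\qquad\|v\|\le4 .
\end{equation}

\subsection{Fourier inversion}
We use the representation of \cite[Section 3.3]{Singhal} in our coordinates. For $0\le u\le\pi/2$ write $\cos u+i\rho\sin u=R(u)e^{i\alpha(u)}$, so that
\[
R(u)^2=1-\kappa\sin^2u,\qquad\alpha(0)=0,\qquad\alpha'(u)=\rho R(u)^{-2}.
\]
The characteristic function of $W^x$ is $R^me^{ix\alpha}$, and $W^x-y$ is even. Therefore, if $U$ has density proportional to $R^m$ on $[0,\pi/2]$,
\begin{equation}\label{eq:fourier}
F(v)=I_m\,E[\cos\psi_v(U)],\qquad\text{where }\psi_v(u)=x\alpha(u)-yu .
\end{equation}
The optimal points are thus the minimisers over $V$ of
\[
\Phi(v)=\frac{2E[1-\cos\psi_v(U)]}{E[U^2]},
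\]
which is a smooth even function on all of $\mathbb R^2$.

\subsection{Odd points on a line}
\begin{lem}\label{lem:line}
Let $a=(A,B)$, where $A,B$ are coprime and $A+B$ is odd. Then $Ay-Bx$ is odd at every odd point. On each of the lines $Ay-Bx=\pm1$, the odd points form a doubly infinite progression with difference $2a$.
\end{lem}
\begin{proof}
The first statement is clear. The integer points of either line form a set $b+\mathbb Za$. Modulo $2$, the points $b$ and $b+a$ represent the two non-zero classes other than that of $a$, and one of these is $(1,1)$.
\end{proof}

\section{Proofs}
All five theorems rest on an expansion of $\Phi$. Derivatives are taken in the coordinates $(\xi,t)$. Define
\begin{multline*}
\Delta(\xi,t)=\Big(6\rho^2-\frac43\Big)\xi t+\frac{2+10\rho^2}{3}\,t^2\\
-\frac1{12}\Big(3\xi^4+8\xi^3t+28\xi^2t^2+48\xi t^3+\frac{124}3t^4\Big).
\end{multline*}

\begin{lem}\label{lem:expansion}
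Fix $K>0$. For all sufficiently large $\sigma$,
\[
\Phi(v)=\|v\|^2+\sigma^{-2}\Delta(v)+\sigma^{-4}\Gamma(v),
\]
where $\Gamma$ is even, $\Gamma(0)=0$, and the second derivatives of $\Gamma$ on $\{\|v\|\le K\}$ are bounded by a constant that depends only on $K$.
\end{lem}
\begin{proof}
Let
\[
h(u)=(m-1)\Big(\frac{\alpha(u)}{\rho u}-1\Big)=\frac{m-1}{u}\int_0^u\big(R(s)^{-2}-1\big)\,ds .
\]
Then $\psi_v(u)=u\,[\xi+t(h(u)-1)]$. Substitute $z=\sigma u$. Since $R$ is decreasing, $0\le h\le z^2R^{-2}$. Since $m\ge\sigma^2$, we may assume $m\ge24$, and then $R^{m-12}\le e^{-z^2/\pi^2}$. Hence, for $0\le j\le6$,
\begin{equation}\label{eq:tail}
h^jR^m\le z^{2j}e^{-z^2/\pi^2}.
\end{equation}
This bounds all the moments used below. It also shows that the range $z>\sigma^{1/2}$ contributes less to them than any power of $\sigma^{-1}$. For $z\le\sigma^{1/2}$, Taylor's formula gives, uniformly in $\kappa\in(0,1)$,
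\begin{align*}
R^m&=e^{-z^2/2}\Big(1+\frac{(2-3\kappa)z^4}{12\sigma^2}+O\Big(\frac{1+z^8}{\sigma^4}\Big)\Big),\\
h&=\frac{z^2}3+\frac1{\sigma^2}\Big(\frac{(3\kappa-1)z^4}{15}-\frac{\kappa z^2}3\Big)+O\Big(\frac{1+z^6}{\sigma^4}\Big).
\end{align*}
In particular,
\begin{equation}\label{eq:U2}
E[U^2]=\sigma^{-2}\big(1+O(\sigma^{-2})\big).
\end{equation}
Write $2(1-\cos\psi)=\psi^2-\psi^4/12+r(\psi)$. We treat the three terms in turn.

Let $E^*[Y]=E[U^2Y]/E[U^2]$. Under the density proportional to $z^2e^{-z^2/2}$, the means of $z^2,z^4,z^6,z^8$ are $3,15,105,945$. So, up to errors $O(\sigma^{-4})$,
\begin{align*}
E^*[h]&=1+\frac1{\sigma^2}\Big(2\kappa-1+\frac{2-3\kappa}{12}\cdot\frac{105-45}3\Big)=1+\frac{7-9\kappa}{3\sigma^2},\\
E^*[h^2]&=\frac53+\frac1{\sigma^2}\Big(\frac{32\kappa-14}3+\frac{2-3\kappa}{12}\cdot\frac{945-225}9\Big)=\frac53+\frac{26-28\kappa}{3\sigma^2}.
\end{align*}
The term $\psi^2$ contributes $\xi^2+2\xi t\,E^*[h-1]+t^2E^*[(h-1)^2]$ to $\Phi$. This is $\|v\|^2$ plus $\sigma^{-2}$ times the quadratic part of $\Delta$, with errors $O(\sigma^{-4})$ in the coefficients.

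Next, $\sigma^2E[\psi_v^4]/E[U^2]$ is a quartic form. Its coefficients are within $O(\sigma^{-2})$ of those of
\[
E\Big[\Big(\xi G+\frac t3(G^3-3G)\Big)^4\Big]=3\xi^4+8\xi^3t+28\xi^2t^2+48\xi t^3+\frac{124}3t^4,
\]
where $G$ is standard normal. This accounts for the quartic part of $\Delta$.

Finally, $|r''(\psi)|\le\psi^4/12$. The second derivatives of $E[r(\psi_v)]/E[U^2]$ are therefore $O(E^*[(1+h^2)\psi_v^4])$, which is $O(\sigma^{-4})$ for $\|v\|\le K$, by \eqref{eq:tail}.
\end{proof}

Every smooth even function $f$ satisfies
\[
f(b+a)-f(b-a)=\frac12\int_{-1}^1\!\int_{-1}^1\partial_a\partial_bf(sa+s'b)\,ds\,ds',
\]
where $\partial_a$ is the derivative along $a$. Apply this to $f=\Phi-\|\cdot\|^2$. For $v,w$ in any fixed ball, as $\sigma\to\infty$,
\begin{equation}\label{eq:compare}
\Phi(v)-\Phi(w)=\|v\|^2-\|w\|^2+O\big(\sigma^{-2}\|v-w\|\,\|v+w\|\big).
\end{equation}
Taking $w=0$ gives $\Phi(v)=(1+O(\sigma^{-2}))\|v\|^2$. By \eqref{eq:mode}, this applies both to the optimal points and to the shortest points of $V$. Hence every optimal $v$ satisfies
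\begin{equation}\label{eq:short}
\|v\|=\big(1+O(\sigma^{-2})\big)\mu,\qquad\Phi(v)=\big(1+O(\sigma^{-2})\big)\mu^2 .
\end{equation}
We also note that, for $\sigma\ge1$,
\begin{equation}\label{eq:mu}
\mu\le\|(1,1)\|=O(\delta+1/m)=O(\kappa).
\end{equation}

The next lemma covers the range in which the expansion is unavailable.

\begin{lem}\label{lem:bounded}
Suppose that $m\to\infty$ while $m\delta$ stays bounded. Then eventually $\pm(1,1)$ are the only optimal points, and also the only shortest points of $V$.
\end{lem}
\begin{proof}
Let $v=(x,y)$ be optimal. By \eqref{eq:mode}, $x-y$ is bounded. If $x\ne y$ infinitely often, pass to a subsequence on which $x-y=d\ne0$ is constant and $\delta x\to\beta$. Since $\alpha(u)=u-\delta\sin u\cos u+O(\delta^2)$, the function $\psi_v$ converges uniformly to the non-constant function $d\cdot u-\beta\sin u\cos u$. The density of $U$ is bounded away from zero, so $\limsup E[\cos\psi_v(U)]<1$. But $E[\cos\psi_{(1,1)}(U)]\to1$, contradicting optimality.

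Thus eventually $x=y$, and we can argue as in \cite[Section 3.2]{Singhal}. When $x=y$, each product of binomial coefficients in \eqref{eq:F} is largest at $|x|=1$, and strictly so for $j=1$.

For the second statement, every point satisfies
\[
x-y=\xi-t+\delta(m-1)t/\rho=O(\|v\|).
\]
So the points of $V$ with $x\neq y$ have norms bounded away from zero, whereas $\|(1,1)\|\to0$. The other points of $V$ are multiples of $(1,1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We will show that a sequence of counterexamples must accumulate at a rational value of $\rho$. The following inequality excludes that possibility. Let $D=\xi\,\partial_t-\frac23t\,\partial_\xi$.

\begin{claim}\label{claim}
Let $0<B<A$ be integers and let $\rho=B/A$. If $\xi\ne0$ and $\xi^2+\frac23t^2=|\xi|/A$, then $|D\Delta(\xi,t)|<\frac43\rho\kappa$.
\end{claim}
\begin{proof}
Put $z=t/\xi$ and $\zeta=1+\frac23z^2$, so that $|\xi|=1/(A\zeta)$. Differentiation gives
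\[
A^2D\Delta=\Big(6\rho^2-\frac43\Big)f_1+\frac{4+20\rho^2}3f_2-\frac2{3A^2}f_3,
\]
where
\[
f_1=\frac{1-\frac23z^2}{\zeta^2},\qquad f_2=\frac z{\zeta^2},\qquad f_3=\frac{1+6z+16z^2+16z^3-4z^4}{\zeta^4}.
\]
Clearly $|f_1|\le1$. The maximum of $|f_2|$ is attained at $z^2=\frac12$ and equals $9/(16\sqrt2)<\frac25$. Since $6|z|\le3+3z^2$ and $16|z|^3\le4z^2+16z^4$, the numerator of $f_3$ is at most $4+23z^2+20z^4$ in absolute value. As $\zeta^4\ge1+\frac83z^2+\frac83z^4$, we get $|f_3|\le9$.

Suppose first that $A\ge3$. Then
\[
A^2|D\Delta|\le\Big|6\rho^2-\frac43\Big|+\frac{8+40\rho^2}{15}+\frac23 .
\]
If $\rho^2\le\frac29$, the right-hand side is at most $\frac{38}{15}$, whereas
\[
\tfrac43A^2\rho\kappa=\tfrac43B(A-B)(1+\rho)\ge\tfrac83>\tfrac{38}{15}.
\]
If $\rho^2>\frac29$, the right-hand side is less than $\frac{26}3\rho^2$, so it suffices that $\frac{13}2\rho\le A^2-B^2$. For $A=3$ this follows from $\frac{13}3\le5$, and for $A\ge4$ from $A^2-B^2\ge7$.

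There remains $(A,B)=(2,1)$, where we must show that $|f_1+18f_2-f_3|<12$. If $z\ge0$, then $f_2\ge0$ and $f_3\ge-4z^4/\zeta^4\ge-1.5$, so the expression lies in $[-10,\,9.7]$. If $z\le0$, then $f_2\le0$ and $f_3\le1+16f_2^2\le3.56$, so it lies in $[-11.76,\,10]$.
\end{proof}

By Lemma~\ref{lem:reduction} and the symmetry $v\mapsto-v$, it suffices to prove the following for large $m$: an optimal point is strictly shorter than every other point of $V$ in its class modulo $4$.

Suppose this fails along a sequence of pairs $(m,\delta)$ with $m\to\infty$. By Lemma~\ref{lem:bounded}, $\sigma\to\infty$. For each pair we have an optimal $v=(x,y)$ and a point $v-4ja\in V$ with $\|v-4ja\|\le\|v\|$, where $j$ is a positive integer and $a=(A,B)$ has coprime coordinates. Changing the signs of both $v$ and $a$ if necessary, assume $A\ge0$. Then
\begin{equation}\label{eq:setup}
A,|B|\le m/2,\qquad v-2a\in V,\qquad\langle v,a\rangle\ge2\|a\|^2 .
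\end{equation}
All statements below refer to sufficiently late terms of the sequence.

\medskip\noindent\emph{Step 1: $a$ is short and almost orthogonal to $v$.}
By \eqref{eq:setup}, $\|a\|\le\|v\|/2$. Since $\Phi(v)\le\Phi(v-2a)$, Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eq:key}
4\langle v,a\rangle-4\|a\|^2\le-2\sigma^{-2}\partial_a\Delta(v)+O\big(\sigma^{-2}\|a\|^2+\sigma^{-4}\|a\|\,\|v\|\big).
\end{equation}
The left-hand side is at least $2\langle v,a\rangle\ge4\|a\|^2$, and $\partial_a\Delta(v)=O(\|a\|\,\|v\|)$. Together with \eqref{eq:short}, this yields
\begin{equation}\label{eq:orth}
\langle v,a\rangle=O(\sigma^{-2}\|a\|\,\|v\|),\qquad\|a\|=O(\sigma^{-2}\mu).
\end{equation}
In particular $\rho A-B=\xi_a-t_a\to0$, so $A\ge1$ and $0\le B\le A$. Also $\|a\|<\mu$, so $a\notin V$ and $a$ is not an odd point. As $A$ and $B$ are coprime, it follows that $A+B$ is odd and $B<A$.

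\medskip\noindent\emph{Step 2: $A$ and $B$ are positive and bounded.}
Suppose $B=0$. Then $a=(1,0)$ and $(\xi_a,t_a)=\frac{\rho}{m-1}(m,1)$. The first estimate in \eqref{eq:orth} gives $\xi_v=o(\|v\|)$. Hence $\|v\|=O(|t_v|)=O(\rho)=O(\|a\|)$, contradicting the second estimate.

So $B\ge1$ and $mt_a\sim B$. As $t_a=O(\|a\|)$, \eqref{eq:orth} gives
\begin{equation}\label{eq:Bkappa}
B\kappa=O(\mu).
\end{equation}
By \eqref{eq:mu}, $B$ is bounded. Since $\rho\le B/(B+1)+o(1)$, the number $\kappa$ is bounded away from zero, and by \eqref{eq:Bkappa} so is $\mu$. By Lemma~\ref{lem:line}, there is an odd point of the form $(0,1/A)+\theta a$ with $|\theta|\le1$. It belongs to $V$, so $\mu\le1/A+\|a\|=1/A+o(1)$. Thus $A$ is bounded as well.

\medskip\noindent\emph{Step 3: $|Ay-Bx|=1$.}
The number $d=|Ay-Bx|$ is odd. Suppose $d\ge3$. Lemma~\ref{lem:line} gives an odd point $v/d+\theta a$ with $|\theta|\le1$. Its coordinates are at most $m/3+m/2$ in absolute value, so it lies in $V$. Its norm is at most $(\frac13+o(1))\mu$, which is impossible.

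\medskip\noindent\emph{Step 4: passage to the limit.}
We now know that $\sigma^2$ has order $m$ and that $\|a\|=O(1/m)$. Pass to a subsequence on which $A$ and $B$ are constant and
\[
(\xi_v,t_v)\to(\xi,t)\ne(0,0),\qquad m(\xi_a,t_a)\to(\beta,B).
\]
Then $\rho\to\rho_0=B/A$ and $\kappa\to\kappa_0=1-\rho_0^2$. By \eqref{eq:orth}, $\beta\xi+\frac23Bt=0$. Hence $\xi\ne0$ and
\[
(\beta,B)=c\,\big(-\tfrac23t,\ \xi\big),\qquad\text{where }c=B/\xi .
\]
Put $N=\xi^2+\frac23t^2$. Step 3 and the identity
\[
\xi_vt_a-t_v\xi_a=\frac{\rho}{m-1}(Bx-Ay)
\]
give $|c|N=\rho_0$, that is, $N=|\xi|/A$. Furthermore,
\[
m^2\|a\|^2\to\tfrac23c^2N=\tfrac23|c|\rho_0,\qquad m\,\partial_a\Delta(v)\to c\,D\Delta(\xi,t),
\]
where the last expression is evaluated at $\rho_0$.

The left-hand side of \eqref{eq:key} is at least $4\|a\|^2$, and its error term is now $O(m^{-3})$. Multiplying by $m^2$ and taking limits, we obtain
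\[
\frac83|c|\rho_0\le\frac{2|c|}{\kappa_0}\,|D\Delta(\xi,t)| .
\]
This contradicts Claim~\ref{claim}.\qed

\subsection{Proof of Theorem~\ref{thm:rational}}
On the line $Ay-Bx=d$ we have $\xi=t-d/A$, and so
\[
\|v\|^2=\frac53\Big(t-\frac{3d}{5A}\Big)^2+\frac{2d^2}{5A^2}.
\]
By Lemma~\ref{lem:line}, $d$ is odd on $V$, and the odd points with $d=1$ are spaced $O(1/m)$ apart in $t$. The value $t=3/(5A)$ corresponds to $x=3(m-1)/(5B)$, so the odd points near it lie in $V$. Hence $\mu^2\to2/(5A^2)$. By \eqref{eq:short}, for large $m$ an optimal point has $d=\pm1$, and by symmetry we may take $d=1$.

Let $\varphi(t)$, $|t|\le2$, be the restriction of $\Phi$ to this line. Lemma~\ref{lem:expansion} gives $\varphi''=\frac{10}3+O(1/m)$ and
\begin{align*}
\varphi'\Big(\frac3{5A}\Big)&=\frac1{m\kappa}(\partial_\xi+\partial_t)\Delta\Big(-\frac2{5A},\frac3{5A}\Big)+O(m^{-2})\\
&=\frac1{m\kappa}\Big(\frac{8+78\rho^2}{15A}-\frac{148}{75A^3}\Big)+O(m^{-2}).
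\end{align*}
So $\varphi$ attains its minimum at
\[
t_0=\frac3{5A}-\frac{20A^2+195B^2-74}{125\,mA(A^2-B^2)}+O(m^{-2}),
\]
which corresponds to $x=x^*+O(1/m)$. Moreover,
\begin{equation}\label{eq:parabola}
\varphi(t)-\varphi(t_0)=\big(\tfrac53+O(1/m)\big)(t-t_0)^2 .
\end{equation}

It remains to exclude near ties. The admissible values of $x$ form a progression with difference $2A$, so the midpoints between consecutive ones are integers. On the other hand, $125B(A^2-B^2)x^*$ is an integer congruent to $74$ modulo $5$, and so is not divisible by $5$. Thus, for every $n$, the distance from $x^*$ to $\mathbb Z$ is at least $1/(125B(A^2-B^2))$. The admissible value nearest to $x^*$ is therefore nearer than all the others by a margin independent of $n$. By \eqref{eq:parabola}, it is the unique minimiser for large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:estimate}}
By \eqref{eq:fourier}, $F=I_m(1-\frac12E[U^2]\Phi)$. The formula follows from Lemma~\ref{lem:reduction}, \eqref{eq:U2} and \eqref{eq:short}. By \eqref{eq:mu}, $\mu^2/\sigma^4=O(m^{-2})$.

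Now fix $\delta$ with irrationality exponent $2$. For every $\varepsilon>0$ there is $c>0$, independent of $m$, such that all integer points with $x\ne0$ satisfy
\begin{equation}\label{eq:dioph}
\|(x,y)\|\ge c\big(|x|^{-1-\varepsilon}+|x|/m\big).
\end{equation}
Also $\|(0,y)\|=|y|$. So every non-zero integer point has norm at least $m^{-1/2-o(1)}$. In our norm, $\mathbb Z^2$ has covolume $\sqrt{2/3}\,\rho/(m-1)$. A reduced basis $b_1,b_2$ therefore has $\|b_1\|\,\|b_2\|=O(1/m)$, and both norms are $m^{-1/2+o(1)}$. One of $b_1$, $b_2$, $b_1+b_2$ is odd. Its coordinates are at most $m^{1/2+o(1)}$ in absolute value, so it lies in $V$. Hence $\mu=m^{-1/2+o(1)}$. For an optimal point, \eqref{eq:short} and \eqref{eq:dioph} now give $|x|=m^{1/2+o(1)}$.\qed

\subsection{Proof of Theorem~\ref{thm:balanced}}
We have
\[
R\cos(\alpha-u)=\cos^2u+\rho\sin^2u=\frac{\rho+R^2}{1+\rho}.
\]
So \eqref{eq:fourier} gives $F(1,1)=(\rho I_{m-1}+I_{m+1})/(1+\rho)$. The first assertion follows from \eqref{eq:PSS} and Lemma~\ref{lem:reduction}.

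Let $m\to\infty$ with $m\delta^2\le c<\sqrt{8/3}$. We show that eventually only $\pm(1,1)$ are optimal. By Lemma~\ref{lem:bounded} we may assume $m\delta\to\infty$. Then $\|(1,1)\|\sim\delta$, so an optimal $v=(x,y)$ has $\|v\|\le(1+o(1))\delta$. If $x=y$, this forces $|x|=1$. If $x\ne y$, then $\rho x-y\to0$ forces $\delta|x|\ge2-o(1)$, and so
\[
(1+o(1))\delta^2\ge\frac23t_v^2\ge\frac{8-o(1)}{3m^2\delta^2}.
\]
This contradicts the choice of $c$.

Conversely, let $c>\sqrt{8/3}$. Choose an odd $x\sim2\sqrt{m/c}$, and set $\rho=(m-1)(x-2)/(mx)$. Then $m\delta^2\to c$, and the point $(x,x-2)$ has $\xi=0$. Consequently,
\[
m\|(x,x-2)\|^2\to\frac8{3c}<c,\qquad m\|(1,1)\|^2\to c .
\]
By \eqref{eq:short}, $(1,1)$ is not optimal for large $m$.\qed

\subsection{Proof of Theorem~\ref{thm:count}}
A \emph{Farey pair} consists of integer points $a=(A,B)$ and $b=(A',B')$ with $A,A'\ge1$, $AB'-A'B=1$ and $0\le B/A<B'/A'\le1$. Such a pair is determined by $(A,A')$. Every point $(x,y)$ with coprime coordinates $0<y<x$ is the sum of exactly one Farey pair. Call $j=A'B$ the \emph{height} of the pair, and call the pair \emph{odd} if $a+b$ is an odd point. The following count is a variant of Ingham's additive divisor estimate \cite{Ingham}.

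\begin{lem}\label{lem:farey}
The number of odd Farey pairs with height in $[1,X]$ is $(\pi^{-2}+o(1))X\log^2X$.
\end{lem}
\begin{proof}
Consider all positive solutions of $AB'-A'B=1$ with $a+b$ odd. The interval $(B/A,B'/A')$ never contains $1$. The map $(A,B,A',B')\mapsto(B',A',B,A)$ inverts this interval and preserves the height. So exactly half of the solutions of each height are Farey pairs.

The parity condition says that either $A',B$ are both even, or $A,B'$ are both even. Writing $\tau$ for the divisor function, there are thus $\tau(i)\tau(4i+1)$ solutions of height $4i$, $\tau(i)\tau(4i-1)$ of height $4i-1$, and no others. Pair each divisor below the square root with its complement. Squares contribute $O(Y)$ to the sum below, and we obtain
\[
\sum_{i\le Y}\tau(i)\tau(4i\pm1)=4\sum_{d,e}\Big(\frac{Y+O(d^2+e^2)}{de}+O(1)\Big)+O(Y),
\]
where $d\le\sqrt Y$, $e\le\sqrt{4Y+1}$ and $\gcd(4d,e)=1$. The errors total $O(Y\log Y)$. By M\"obius inversion, $\sum1/(de)\sim\frac4{\pi^2}(\frac12\log Y)^2$. So each of the two sums is asymptotic to $\frac4{\pi^2}Y\log^2Y$. Take $Y=X/4+O(1)$.
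\end{proof}

Put $\omega=\sqrt{2/3}/m$. Given a Farey pair of height $j$, let $s=AA'\rho m/(m-1)$, and let $\theta$ be the angle between $a$ and $b$ in our inner product. The $(\xi,t)$ coordinates of $A'a$ and $Ab$ are $(s-j,s/m)$ and $(s-j-1,s/m)$. Hence
\begin{equation}\label{eq:cot}
\cot\theta=\frac{(s-j)(s-j-1)+\omega^2s^2}{\omega s}.
\end{equation}

\medskip\noindent\emph{The upper bound.}
Each polynomial being counted is $\rho F(v)$ for a point $v=(x,y)$, $x>0$, that is optimal for some $\delta$. If $v\ne(1,1)$ and $m$ is large, the proof of Theorem~\ref{thm:balanced} shows that $m\delta^2>1$. So $\sigma^2>\sqrt m$, and the estimates below are uniform.

By \eqref{eq:short}, $x$ and $y$ are coprime. By \eqref{eq:mode}, $-1\le y\le x$. Discard the $O(m)$ points with $|y|=1$. Each remaining $v$ is the sum of an odd Farey pair of height $j\ge1$, and $b-a\in V$. If $\langle a,b\rangle>0$, then $\|b-a\|<\|v\|$, and \eqref{eq:compare} together with $\Phi(v)\le\Phi(b-a)$ gives $\cos\theta=O(\sigma^{-2})$. In either case $\cot\theta\le o(1)$.

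Since $(s-j)(s-j-1)\ge-\frac14$, \eqref{eq:cot} gives $\omega s\le\frac12+o(1)$, and then $j\le s+o(1)$. Therefore
\[
j\le\frac{1+o(1)}{2\omega}=\big(\sqrt{3/8}+o(1)\big)m,
\]
and Lemma~\ref{lem:farey} gives the upper bound.

\medskip\noindent\emph{The lower bound.}
Fix a small $\eta>0$, and consider the odd Farey pairs with
\[
\eta m\le j\le(1-\eta)\sqrt{3/8}\,m,\qquad AA'\ge m\sqrt{\log m}.
\]
The second condition removes only $O(m\log^{3/2}m)$ pairs. We show that, for large $m$, each remaining pair has a value of $\delta$ at which $\pm v$, with $v=a+b$, are the only optimal points. By continuity they are then the only optimal points on an interval, so distinct pairs contribute distinct polynomials. The lower bound follows from Lemma~\ref{lem:farey} on letting $\eta\to0$.

The numbers $B,B'$ are positive and one of them is even. So $A+A'\le\frac32(j+1)\le m$, and $v\in V$. Vary $\rho$ so that $s$ runs through $[j,j+\frac12]$. On this range $\rho=o(1)$, and so $\sigma^2\sim m$. Both $A'\|a\|$ and $A\|b\|$ lie between positive constants that depend only on $\eta$. Since $\sqrt{\log m}\le A,A'\le m$, the norms of $a$ and $b$ are bounded, and the ratio of the larger to the smaller is $o(m)$.

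By \eqref{eq:cot}, $\cos\theta>0$ at $s=j$, and $\cos\theta\le-\gamma$ at $s=j+\frac12$, for some $\gamma=\gamma(\eta)\in(0,\frac14)$. We can therefore choose $s$ so that
\[
\langle a,b\rangle=-\gamma\min\{\|a\|,\|b\|\}^2 .
\]
The rest of the argument is symmetric in $a$ and $b$, so assume $\|a\|\le\|b\|$.

Let $w$ be optimal. By \eqref{eq:short}, $\|w\|\le2\|v\|$. Up to sign, $w=ia+lb$ with $i,l$ odd and $l>0$. If $l\ge3$, then
\[
\|w\|^2\ge9\|b\|^2\sin^2\theta>8\|b\|^2\ge4\|v\|^2,
\]
which is impossible. If $l=1$ and $i\ne1$, then
\[
\|w\|^2-\|v\|^2=(i-1)(i+1-2\gamma)\|a\|^2\ge2\gamma|i-1|\,\|a\|^2 .
\]
The error term in \eqref{eq:compare} is $O(m^{-1}|i-1|\,\|a\|\,\|b\|)=o(|i-1|\,\|a\|^2)$. So $\Phi(w)>\Phi(v)$, which is again impossible. Hence $w=\pm v$.\qed

\end{document}
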